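\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TL}{T_X(-\log D)}

\title{Weakly special manifolds with few affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broder and Campana proved that a weakly special projective manifold without rational curves is an \'etale quotient of an Abelian variety, granting abundance and a conjecture on rational curves in Calabi--Yau varieties. We extend their theorem to simple normal crossing pairs whose open strata contain no affine line. Abelian varieties are then replaced by torus bundles over them. The Calabi--Yau conjecture is needed only up to the dimension of the smallest stratum, and so not at all if some stratum has dimension at most two. We also show that, in the projective case, it suffices to exclude uniruled divisors and Zariski dense sets of rational curves. For affine manifolds with a smooth minimal compactification, the analogous statement characterises toric pairs, with no conjectural hypothesis. We use the recently announced log abundance theorem.
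\end{abstract}

\maketitle

\section{Definitions, Terminology}

All varieties are complex. A \emph{pair} $(X,D)$ consists of a connected projective manifold $X$ of dimension $n$ and a reduced simple normal crossing divisor $D$, possibly zero. We put $U:=X\setminus D$ and $\kappa:=\kappa(X,K_X+D)$.

A \emph{stratum} is a connected component of an intersection of components of $D$, and $X$ itself counts as a stratum. If $S$ is a stratum, the components of $D$ not containing $S$ cut out a divisor $D_S$ on it, and $S^\circ:=S\setminus D_S$ is an \emph{open stratum}. We denote by $\delta$ the least dimension of a stratum.

An \emph{affine line} in a variety is a nonconstant morphism from $\A^1$ to it.

\begin{definition}[\cite{LZ}]
A pair is \emph{Mori hyperbolic} if none of its open strata contains an affine line.
\end{definition}

When $D=0$, this says that $X$ contains no rational curve, and then $\delta=n$.

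\begin{definition}[see \cite{CDY}]
A quasi-projective manifold is \emph{weakly special} if no proper birational modification of a finite \'etale cover of it has a dominant morphism to a positive-dimensional variety of log general type.
\end{definition}

A singular variety is of log general type if its resolutions are. We call $U$ an \emph{\'etale quotient} of $P$ if there is a finite \'etale surjection $P\to U$. A \emph{torus} is a group $\Gm^r$ with $r\geq0$, and a \emph{torus bundle} is a principal bundle under a torus. `Very general' means outside a countable union of proper subvarieties.

\section{Statements}

We use the log abundance theorem from the preprint \cite{OAI}: a nef log canonical divisor on a projective log canonical pair with rational boundary is semi-ample, and a projective manifold with pseudo-effective canonical bundle has nonnegative Kodaira dimension. Up to dimension three this is classical. The conjectures $(R_d)$, $(CY_d)$ and $(L_d)$ which appear below are stated after Corollary~\ref{cor}. All three are theorems for $d\leq2$.

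\begin{theorem}\label{main}
Let $(X,D)$ be a Mori hyperbolic pair. If $\delta\geq3$, assume $(R_\delta)$. The following are equivalent:
\begin{itemize}
\item[(I)] $U$ is weakly special.
\item[(II)] $U$ is an \'etale quotient of a torus bundle over an Abelian variety.
\end{itemize}
If $\kappa\leq2$, or if $(L_\kappa)$ holds, they are also equivalent to:
\begin{itemize}
\item[(III)] $U$ contains a Zariski dense entire curve.
\end{itemize}
\end{theorem}

The case $D=0$ gives the main theorem of Broder and Campana \cite[Theorem 2.1]{BC}. We deduce Theorem~\ref{main} from the following structure theorem, where $U$ need not be weakly special.

\begin{theorem}\label{Main}
Let $(X,D)$ be a Mori hyperbolic pair. After replacing $X$ by a finite \'etale cover, there is a stratum $S$ with the following properties.
\begin{enumerate}
\item $U$ is a torus bundle over $S^\circ$.
\item The Iitaka fibration of $K_S+D_S$ is a morphism with a base of dimension $\kappa$, and $D_S$ is a union of its fibres.
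\item If $\delta\leq 2$, or if $(R_\delta)$ holds, the general fibres of this fibration are \'etale quotients of Abelian varieties, whatever their dimension.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
No conjecture is needed for the following statements.
\begin{enumerate}
\item Conditions (I) and (II) are equivalent for all three-dimensional Mori hyperbolic pairs with $D\neq0$.
\item A pair with a zero-dimensional stratum is toric if and only if it is Mori hyperbolic and $U$ is weakly special.
\end{enumerate}
\end{corollary}

\begin{conjecture}
Let $d$ be an integer.
\begin{itemize}
\item[$(R_d)$] A projective manifold of dimension at most $d$ with $K\equiv0$ and no rational curve is an \'etale quotient of an Abelian variety.
\item[$(CY_d)$] A terminal projective variety of dimension at most $d$ with torsion canonical class is the image of an Abelian variety under a finite morphism, unless its rational curves are Zariski dense.
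\item[$(L_d)$] A variety of log general type, of positive dimension at most $d$, contains no Zariski dense entire curve.
\end{itemize}
\end{conjecture}

The hypothesis made in \cite{BC} is $(CY_d)$, which implies $(R_d)$. For $d=2$, the three statements follow from \cite{MM}, \cite{CGL} and \cite[Theorem 1.2]{GHX}, respectively.

\medskip

{\bf Allowing some rational curves.} Under the conjectures already assumed in \cite{BC}, the conclusion of that paper holds with a weaker hypothesis on $X$.

\begin{theorem}\label{proj}
Let $X$ be a projective manifold which contains no uniruled divisor, and whose rational curves are not Zariski dense. If $n-\kappa\geq3$, assume $(CY_{n-\kappa})$. Then $X$ is weakly special if and only if it is an \'etale quotient of an Abelian variety. If $\kappa\leq2$, or if $(L_\kappa)$ holds, this is also equivalent to the existence of a Zariski dense entire curve in $X$.
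\end{theorem}

Thus, granting the conjecture, the Zariski closure of the union of the rational curves of a weakly special manifold is either empty or of codimension at most one. This bound is optimal (Remark~\ref{sharp}).

In the affine case we can prove the existence of the required curves. Nothing is then assumed about curves in the boundary.

\begin{theorem}\label{aff}
Let $(X,D)$ be a pair with $U$ affine and $K_X+D$ nef. Assume that no algebraic family of affine lines of $U$ sweeps out a dense subset of $U$ or of a prime divisor of $U$. Then $U$ is weakly special if and only if $(X,D)$ is toric. If $\kappa\leq2$, or if $(L_\kappa)$ holds, this is also equivalent to the existence of a Zariski dense entire curve in $U$.
\end{theorem}

Since $\kappa=0$ implies weak specialness \cite{Ca11}, we obtain an affine counterpart of $(R_d)$ in all dimensions.

\begin{corollary}
If $K_X+D\equiv0$ and $U$ is affine, then either $(X,D)$ is toric, or some divisor of $U$ is swept out by affine lines.
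\end{corollary}

We do not prove $(R_d)$ or $(L_d)$ for $d\geq3$, so the case $D=0$ remains conditional. A counterexample to $(R_n)$ would itself satisfy (I) and not (II).

The arguments of \cite{BC} build on H\"oring \cite{Ho} and Koll\'ar \cite{Ko93}, and our Proposition~\ref{ab} is a codimension one version of their results. Mori hyperbolic pairs were studied by Lu--Zhang \cite{LZ} and Svaldi \cite{Sv}. Our main step deforms a punctured rational curve while keeping its source fixed, as in the curve counts of Keel--Yu \cite{KY}. If there are few affine lines, this produces a multivalued logarithmic vector field. We make it single-valued on an \'etale cover by adapting an idea of Hwang--Kebekus--Peternell \cite{HKP}.

\section{Proof of Theorems \ref{Main} and \ref{aff}.}

We treat two cases together:
\begin{itemize}
\item[(H)] $(X,D)$ is Mori hyperbolic.
\item[(A)] $(X,D)$ satisfies the hypotheses of Theorem~\ref{aff}.
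\end{itemize}
Both are preserved by finite \'etale covers of $X$.

By \cite[Theorem 1.1]{Sv}, a projective log canonical pair has nef log canonical divisor if there is no affine line in the open strata defined by its log canonical centres. So $K_X+D$ is nef, hence semi-ample, in both cases. We write $f:X\to Z$ for its Iitaka fibration, and keep this notation after passing to covers.

\subsection*{Construction of a torus action}

\begin{lemma}\label{ext}
There is a countable union $N\subset U$ of subvarieties of codimension at least two with the following property. Let $(C,x)$ and $(B,0)$ be smooth pointed curves, and let $g:C\times(B\setminus0)\to U$ be a morphism. If $g(x,b)$ tends to a point $u\in U\setminus N$ as $b\to0$, then $g$ extends to a neighbourhood of $(x,0)$.
\end{lemma}

\begin{proof}
\emph{Case (H).} We take $N=\emptyset$. Resolve the rational map $g:C\times B\dashrightarrow X$ by blowing up points over $0$. The fibre over $0$ is a tree of curves, which we root at the strict transform of $C\times0$. It suffices to show that $g$ contracts every exceptional curve.

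Otherwise, choose an exceptional curve $R$ which is not contracted, and is as far as possible from the root. Let $\Sigma^\circ$ be the open stratum containing the image of its generic point. The complement in $R$ of the node leading to the root is a copy of $\A^1$. It therefore contains a point $r$ mapped into a component $D_j$ of $D$ which does not contain $\Sigma$.

The divisor $g^*D_j$ lies over $0$ and contains $r$, but does not contain $R$. Hence a subtree is attached to $R$ at $r$, and the part $\Theta$ of $g^*D_j$ supported on this subtree is nonzero. The subtree is contracted by $g$, and meets no other component of $g^*D_j$. Thus $\Theta^2=\Theta\cdot g^*D_j=0$. This contradicts the negative definiteness of the intersection form on exceptional curves.

\emph{Case (A).} The affine lines of $U$ form countably many algebraic families, so we may choose $N$ containing all of them. Embed $U$ as a closed subvariety of an affine space. In local parameters $z$ at $x$ and $t$ at $0$, write $g=\sum_{k\geq0}a_k(t)z^k$. The $a_k$ have poles of bounded order, and $a_0(0)=u$.

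If some $a_k$ has a pole, then $s:=\max_{k\geq1}(-\operatorname{ord}a_k)/k$ exists and is positive. Substituting $z=t^sw$, and then setting $t=0$, gives a nonconstant polynomial in $w$ which satisfies the equations of $U$. This is an affine line through $u$, which is impossible. So no $a_k$ has a pole, and $g$ is regular at $(x,0)$.
\end{proof}

\begin{lemma}\label{fields}
After replacing $X$ by a finite \'etale cover, the following holds. For every finite Galois cover $\pi:Y\to X$ with $Y$ normal, all sections of $\pi^*\TL$ come from $\mathfrak g:=H^0(X,\TL)$.
\end{lemma}

\begin{proof}
For any such $\pi$, put $W:=H^0(Y,\pi^*\TL)$. Choose a maximal set $w_1,\dots,w_r\in W$ of generically independent sections. Since $K_X+D$ is pseudo-effective, $\Omega^1_X(\log D)$ is nef on a general complete intersection curve of high degree \cite[Theorem 2.1]{CP}. Hence $w_1\wedge\dots\wedge w_r$ has no zero above such a curve, and so has no zero in codimension one.

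Every $w\in W$ is therefore a combination of the $w_i$ with coefficients regular in codimension one, that is, constant. So $\dim W=r\leq n$, and $W$ injects into the fibre of $\pi^*\TL$ at a general point of any prime divisor.

It follows that the inertia group of each prime divisor acts trivially on $W$. Let $X'$ be the quotient of $Y$ by the kernel of the Galois action on $W$. Then $X'\to X$ is \'etale, by purity of the branch locus, and $W$ consists of logarithmic vector fields on $X'$. It now suffices to replace $X$ by an \'etale cover for which $\dim\mathfrak g$ is maximal.
\end{proof}

From now on, $X$ is as in Lemma~\ref{fields}. The group $G:=\operatorname{Aut}^0(X,D)$ has Lie algebra $\mathfrak g$. It contains no additive group, because $U$ is not swept out by affine lines. So $G$ is semi-Abelian. Let $T$ be its maximal torus.

\begin{proposition}\label{orbit}
Let $R:\PP^1\to X$ be a rational curve through a very general point of $X$, with $(K_X+D)\cdot R=0$. Then its image lies in the closure of a $T$-orbit.
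\end{proposition}

\begin{proof}
Put $C:=R^{-1}(U)$. At $[R]$, the scheme $\operatorname{Hom}(\PP^1,X)$ has dimension at least $n-K_X\cdot R$ \cite[II.1.2]{Ko96}. The conditions $R_1^*D_i\geq R^*D_i$ on a map $R_1$ near $R$, for all components $D_i$ of $D$, amount to $D\cdot R$ equations. By comparison of degrees, they force $R_1^*D_i=R^*D_i$. We obtain an irreducible family $M$ of distinct morphisms $C\to U$, containing $R$, with $\dim M\geq n$. Let $g:C\times M\to U$ be the evaluation map.

Fix a very general $x\in C$, with local parameter $z$, and put $e:=g(x,\cdot):M\to U$. We have $R(x)\notin N$.

\smallskip
{\bf Claim 1:} The map $e$ is dominant and generically finite.

Let $B$ be a smooth curve mapping to $e^{-1}(R(x))$, with smooth completion $\overline B$. By Lemma~\ref{ext}, $g$ extends to a neighbourhood of $x\times\overline B$. In local coordinates at $R(x)$, its Taylor coefficients in $z$ are regular functions on $\overline B$, hence constants. So $B\to M$ is constant. The fibre $e^{-1}(R(x))$ is thus finite and nonempty, and the claim follows from $\dim M\geq n$.

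\smallskip
Let $\pi:Y\to X$ be the normalisation of $X$ in a Galois closure of the extension $\C(M)/\C(X)$ defined by $e$. The derivative $v:=\partial_zg(x,\cdot)$ gives a rational section of $\pi^*\TL$.

\smallskip
{\bf Claim 2:} The section $v$ is regular on $Y$.

Let $E\subset Y$ be a prime divisor. Suppose first that $\pi(E)$ meets $U$. Apply Lemma~\ref{ext} to a general curve $B$ transverse to $E$ at a very general point. It shows that $v|_B$ has no pole there, so $v$ has no pole along $E$.

To treat the other divisors, take a pair $(\overline M,\Delta)$ compactifying the smooth locus of $M$, chosen independently of $x$. There are only countably many divisors $P$ over $\overline M$ of log discrepancy zero, since they all arise from blow-ups of strata. Realise such a $P$ on a smooth model of $\overline M$.

For all but finitely many $x$, the rational map $g$ to $X$ is defined at the generic point of $x\times P$. Near that point, a local equation of any $D_i$ pulls back to a unit times a power of an equation of $P$. Its logarithmic derivative in $z$ is therefore regular, and so $v$ has no pole along $P$. As $x$ is very general, this holds for all these $P$ at once.

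Now let $\pi(E)$ be a component $D_i$ of $D$, and let $P$ be the divisor over $\overline M$ induced by $E$. Choose $\omega\in H^0(X,m(K_X+D))$ not vanishing along $D_i$. Since $e$ maps $M$ into $U$, the form $e^*\omega$ is a section of $m(K_{\overline M}+\Delta)$. It has a pole of order exactly $m$ along $P$. Hence $P$ has log discrepancy zero, and $v$ has no pole along $E$. As $Y$ is normal, this proves Claim 2.

\smallskip
By Lemma~\ref{fields}, $v=\pi^*\xi$ for some $\xi\in\mathfrak g$. So $\partial_zR_1(x)=\xi(R_1(x))$ for general $R_1\in M$, and by continuity for $R_1=R$. Thus $R$ is tangent to the foliation formed by the $G$-orbits of maximal dimension, and lies in the closure of one of them. The quotient of this orbit by $T$ is an Abelian variety, in which the image of $R$ is a point.
\end{proof}

Choose a one-parameter subgroup $\lambda$ of $T$ with the same fixed points as $T$. By \cite{BB}, exactly one component $S$ of the fixed locus has only positive normal weights. The set
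\[
X^+:=\{p\in X:\ \rho(p):=\lim_{t\to0}\lambda(t)p\in S\}
\]
is open. Locally on $S$, the map $\rho:X^+\to S$ is $T$-equivariantly isomorphic to the normal bundle of $S$.

\begin{proposition}\label{source}
The manifold $S$ is a stratum, and $\rho:U\cap X^+\to S^\circ$ is a principal $T$-bundle. Moreover $f|_S:S\to Z$ is the Iitaka fibration of $K_S+D_S$, and $f(D_S)\neq Z$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_c>0$ be the normal weights of $\lambda$ along $S$. Order them so that $a_1,\dots,a_k$ belong to the components of $D$ containing $S$. The weight of $\lambda$ on $K_X+D$ along $S$ is $w_+=-\sum_{i>k}a_i\leq0$. In the same way, its weight along the component attached to $\lambda^{-1}$ is some $w_-\geq0$.

The degree of $K_X+D$ on a general completed orbit of $\lambda$ is $w_+-w_-$. Nefness forces $w_+=w_-=0$. So $k=c$, which says that $S$ is a stratum, and $f=f\circ\rho$ on $X^+$. In particular $f|_S$ is surjective with connected fibres. By adjunction, it is the Iitaka fibration of $K_S+D_S$.

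The fibres of $\rho$ are affine spaces contracted by $f$. Apply Proposition~\ref{orbit} to the lines in such a fibre through a very general point of $X$. It shows that $T$ has a dense orbit in the fibre, so $\dim T\geq c$. Also, $T$ acts faithfully on the normal space to $S$, which is a sum of $c$ lines. Hence $T=\Gm^c$, with its standard action. The invariant prime divisors of $X^+$ are then the $c$ coordinate hyperplanes and the preimages of divisors of $S$. So $U\cap X^+$ is a principal $T$-bundle over $S^\circ$.

If $D_S$ dominated $Z$, the canonical class of a general fibre of $f|_S$ would be the negative of a nonzero effective divisor. These fibres would then be uniruled. A rational curve in such a fibre, through $\rho(u)$ with $u$ very general, lifts to a rational curve through $u$, because $T$-bundles are Zariski locally trivial. The lift contradicts Proposition~\ref{orbit}.
\end{proof}

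\subsection*{The affine case}

\begin{proof}[Proof of Theorem~\ref{aff}]
A torus is weakly special and contains Zariski dense entire curves. For the converse, pass to the cover above, and let $V:=\operatorname{Spec}\cO(U)^T$. We show that $V$ is of log general type and of dimension $\kappa$.

A very general $T$-orbit is closed in $U$. Otherwise the Hilbert--Mumford criterion would give an affine line through a very general point. So the general fibres of $U\to V$ are orbits, and the induced morphism $S^\circ\to V$ is birational. The general fibres of $f|_S$ are complete and lie in $S^\circ$. As $V$ is affine, they are points. Thus $K_S+D_S$ is big, and $\dim V=\kappa$.

Let $\widetilde V\to V$ be a resolution. We claim that every prime divisor $P\subset\widetilde V$ has positive log discrepancy with respect to $(S,D_S)$. Suppose that this log discrepancy is zero. Choose $\omega\in H^0(X,m(K_X+D))$ not vanishing along the centre of $P$ in $S$. Its residue $\eta\in H^0(S,m(K_S+D_S))$ has a pole of order exactly $m$ along $P$.

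The torus acts trivially on $Z$ and on $(K_X+D)|_S$, so $\omega$ is $T$-invariant. Let $\xi_1,\dots,\xi_c$ be a basis of $\operatorname{Lie}T$. Up to a constant, $\rho^*\eta$ is the contraction of $\omega$ with $(\xi_1\wedge\dots\wedge\xi_c)^{\otimes m}$. It is therefore a regular section of $(\Omega_U^{\kappa})^{\otimes m}$ on all of $U$.

On the other hand, $U\times_V\widetilde V\to\widetilde V$ is a good quotient, so it maps closed invariant subsets to closed subsets. Its main component therefore surjects onto $\widetilde V$. A resolution of this component contains a prime divisor dominating $P$, along which the pull-back of $\eta$ has a pole. This is impossible, since that resolution maps to $U$. The claim is proved.

Log discrepancies of $(S,D_S)$ are integers, so every prime divisor of $\widetilde V$ has log discrepancy at least one. All sections of $m(K_S+D_S)$ are thus regular on $\widetilde V$, with logarithmic poles at infinity. Hence $V$ is of log general type.

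If $U$ is weakly special, $V$ must be a point. The same holds if $U$ contains a Zariski dense entire curve and $(L_\kappa)$ is true. Then $U=T$, and our cover is a toric pair. Its holomorphic Euler characteristic is $1$, so the cover has degree one.
\end{proof}

\subsection*{The Mori hyperbolic case}

We now assume (H), and first note:
\begin{equation}\tag{$*$}
\text{a subtorus of $T$ fixing a point $p$ of an open stratum $\Sigma^\circ$ acts trivially on $\Sigma$.}
\end{equation}
Otherwise, one of its one-parameter subgroups has a positive weight on $T_p\Sigma$. By \cite{BB} it has a nontrivial orbit in $\Sigma$ with limit $p$. As $D_\Sigma$ is closed and invariant, this gives an affine line in $\Sigma^\circ$.

\begin{lemma}\label{sat}
For any Mori hyperbolic pair and any stratum $\Sigma$, the set $f^{-1}(f(\Sigma))$ is a union of strata.
\end{lemma}

\begin{proof}
We may assume that $f(\Sigma)\neq Z$. Let $\mathfrak a\subset\cO_X$ be generated by the ideal of $f(\Sigma)$. Let $\mathfrak m$ be the smallest ideal which contains $\mathfrak a$ and is stable under logarithmic derivations. It is locally generated by monomials in the equations of $D$, and its formation commutes with blowing up strata \cite[\S3.4]{ATW}.

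Blow-ups of strata are crepant. They preserve (H), since the new open strata map to the old ones with tori as fibres. It suffices to prove the lemma after such blow-ups, so we may assume that $\mathfrak m=\cO_X(-E)$, with $E$ supported on $D$. Then $\mathfrak a=\mathfrak b\cdot\cO_X(-E)$, and $\mathfrak b$ vanishes identically on no stratum.

For a general hypersurface $H\subset Z$ of high degree containing $f(\Sigma)$, we have $f^*H=E+H'$, where $H'$ contains no stratum. For small rational $\varepsilon>0$, the pair $(X,D+\varepsilon H')$ is dlt, with the same log canonical centres as $(X,D)$. By \cite{Sv}, $K_X+D+\varepsilon H'$ is nef. Hence $E\cdot\Gamma\leq0$ for every curve $\Gamma$ contracted by $f$.

The fibres of $f$ are connected, so any fibre meeting $E$ is contained in its support. Since $\Sigma\subset\operatorname{Supp}E\subset f^{-1}(f(\Sigma))$, we get $f^{-1}(f(\Sigma))=\operatorname{Supp}E$.
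\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, (1) and (2)]
By $(*)$, the components of the fixed locus of $T$ are strata. Let $u\in U$, and let $\Sigma$ be the component containing $\lim_{t\to0}\lambda(t)u$. For each $D_i\supset\Sigma$, the canonical section of $\cO_X(D_i)$ is invariant and nonzero at $u$, and it vanishes at the limit. So $\lambda$ has positive weight on $\cO_X(D_i)|_\Sigma$. All normal weights of $\Sigma$ are thus positive, and $\Sigma=S$. Hence $U\subset X^+$, and Proposition~\ref{source} gives (1).

Assertion (2) follows from the same proposition and from Lemma~\ref{sat}, applied to $(S,D_S)$.
\end{proof}

Call a pair \emph{flat} if $c_2(\TL)=0$ in rational cohomology. On a stratum $\Sigma$, the bundle $\TL$ is an extension of $T_\Sigma(-\log D_\Sigma)$ by a trivial bundle. So the strata of a flat pair are flat. There is a partial converse.

\begin{lemma}\label{flat}
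Let $(X,D)$ be Mori hyperbolic, with $K_X+D\equiv0$. If one stratum is flat, then $(X,D)$ is flat.
\end{lemma}

\begin{proof}
We may pass to the cover used above. Here $D_S=0$, so $S$ contains no rational curve, and $\rho$ extends to a morphism $X\to S$.

Suppose that $\xi\in\operatorname{Lie}T$ vanishes, as a section of $\TL$, at a point $p$ of an open stratum $\Sigma^\circ$. By $(*)$, it acts trivially on $T_p\Sigma$. Its weights on the normal directions are components of its value in the fibre of $\TL$, so they vanish too. Hence $\xi=0$.

Thus $Q:=\TL/(\operatorname{Lie}T\otimes\cO_X)$ is a vector bundle. The determinant of $d\rho:Q\to\rho^*T_S$ is a nonzero section of a numerically trivial line bundle, so $d\rho$ is an isomorphism. It follows that $c_2(\TL)=\rho^*c_2(S)$, and that every stratum surjects onto $S$. A surjection of projective manifolds is injective on rational cohomology. So $c_2(S)=0$ as soon as one stratum is flat.
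\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, (3)]
Let $\Sigma$ be a stratum of dimension $\delta$. Among the images of strata which are contained in $f(\Sigma)$, choose a minimal one, $Z_0$. By Lemma~\ref{sat}, $f^{-1}(Z_0)$ is a union of strata, and each stratum contained in it maps onto $Z_0$.

Fix a general point $z_0\in Z_0$, and call \emph{pieces} the connected components of the fibres of these strata over $z_0$. With their induced boundaries, the pieces are Mori hyperbolic pairs with numerically trivial log canonical class. Their strata are again pieces. The normal bundle of a piece in its stratum is trivial, so a piece is flat exactly when $c_2(\TL)$ vanishes on it.

Since $\Sigma$ meets $f^{-1}(z_0)$, it contains a piece, and hence one with empty boundary. This last piece has dimension at most $\delta$ and contains no rational curve, so it is flat by $(R_\delta)$. Two pieces which meet have a common stratum, and the union $f^{-1}(z_0)$ of all pieces is connected. By Lemma~\ref{flat}, all pieces are flat.

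Let $F$ be a general fibre of $f|_S$, of dimension $d$. Then $K_F\equiv0$, so we may assume $d\geq2$. We have $c_2(F)=c_2(\TL)|_F$. The cycle $F$ specialises to a cycle supported in $f^{-1}(z_0)$, each component of which lies in a piece. Therefore $c_2(F)\cdot H^{d-2}=0$ for $H$ ample on $X$. By Yau's theorem \cite{Yau}, $F$ is an \'etale quotient of an Abelian variety.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{proj}.}

Both theorems use the following unconditional result.

\begin{proposition}\label{ab}
Let $U$ be a quasi-projective manifold. Let $f:U\dashrightarrow Z$ be a dominant rational map to a projective variety whose dimension is the logarithmic Kodaira dimension of $U$. Assume that:
\begin{itemize}
\item[(a)] After removing a closed subset of codimension at least two from $U$, the map $f$ is a morphism, and its geometric generic fibre is isomorphic in codimension one to $A/G$. Here $A$ is an Abelian variety, and $G$ is a finite group acting freely in codimension one.
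\item[(b)] No prime divisor of $U$ is swept out by (possibly incomplete) rational curves contracted by $f$.
\item[(c)] Either $U$ is projective, or $f$ is a proper morphism onto an open subset of $Z$.
\end{itemize}
If $U$ is weakly special, then it is an \'etale quotient of an Abelian variety. The same is true if $U$ contains a Zariski dense entire curve and $(L_{\dim Z})$ holds.
\end{proposition}

\begin{proof}
We may assume that $\dim A>0$, and that $G$ contains no nonzero translation. There are a generically finite dominant map $Z'\to Z$, an Abelian scheme $\cA\to Z'$, and a dominant rational map $q:\cA\dashrightarrow U$ which induces the quotient by $G$ on general fibres.

The fundamental group of the smooth locus of $A/G$ is crystallographic, and $A$ is the cover defined by its translation lattice. By Bieberbach's theorem, this cover is intrinsic. So the lattice
\[
\Lambda_u:=dq_a\big(H_1(\cA_{z'},\mathbf Z)\big)\subset T_uU,\qquad a\in\cA_{z'},\quad q(a)=u,
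\]
does not depend on $a$ or $z'$. Here $H_1(\cA_{z'},\mathbf Z)$ is viewed as a lattice of invariant vector fields. The $\Lambda_u$ form a variation of Hodge structure $\Lambda$, polarised by an ample line bundle on $U$. It is defined outside a set of codimension two and finitely many prime divisors which do not dominate $Z$. Let $E$ be one of these divisors.

\smallskip
{\bf Claim:} The monodromy of $\Lambda$ around $E$ is trivial. Its local sections extend as holomorphic vector fields across a general point of $E$.

Extend $\operatorname{ord}_E$ to a valuation $w$ of $\C(\cA)$. Its restriction to $\C(Z')$ is nontrivial, hence divisorial. Let $\cO$ be the valuation ring of this restriction. On a suitable normal $\cO$-model of the generic fibre of $\cA$, the centre of $w$ is a component $P$ of the special fibre.

After a finite extension of $\C(Z')$, we may assume that $P$ has multiplicity one, that a section passes through a smooth point of $P$, and that the generic fibre has semi-Abelian reduction. Take this section as the origin. By the N\'eron mapping property \cite{BLR}, $w$ has a centre on the N\'eron model, contained in the identity component $\mathcal N_0$ of the special fibre.

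If this centre is smaller than $\mathcal N_0$, then $P$ is ruled over it, by Abhyankar's lemma \cite[VI.1.2]{Ko96}. If the centre is $\mathcal N_0$ and $\mathcal N_0$ has a nontrivial toric part, then $P$ is again uniruled over the residue field of $\cO$. Both cases contradict (b), because $P$ is generically finite over $E$. So the reduction is good, and $w$ is the order of vanishing along the special fibre.

We may thus assume that $Z'$ is smooth, and that $P$ is the restriction of the Abelian scheme $\cA$ to a divisor of $Z'$. Near a general point $a\in P$, the map $q$ has the form $(t,y)\mapsto(t^m,y)$, with $P=\{t=0\}$. Let $\sigma$ be the automorphism $(t,y)\mapsto(e^{2\pi i/m}t,y)$.

Let $\ell$ be a local section of the homology of $\cA/Z'$, viewed as a holomorphic vector field near $a$. Its image $\ell'$ under the monodromy around $E$ satisfies
\[
dq_b(\ell'(b))=dq_{\sigma b}(\ell(\sigma b))\qquad\text{for }b\notin P.
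\]
Letting $b\to a$ gives $dq_a(\ell'(a))=dq_a(\ell(a))$. Both $\ell(a)$ and $\ell'(a)$ are tangent to $P$, and $q|_P$ is an immersion at $a$. Hence $\ell'=\ell$. The field $q_*\ell$ is then single-valued and bounded, so it extends across $E$. The claim is proved.

\smallskip
Thus $\Lambda$ extends to a local system on $U$. On a finite \'etale cover $U'$, its monodromy lies in a neat arithmetic group $\Gamma$. The Siegel space $\mathfrak H$ is isomorphic to a bounded convex domain, so the period map extends to a holomorphic map $\mu:U'\to\Gamma\backslash\mathfrak H$. This map is algebraic \cite{Bo}.

Every subvariety of $\Gamma\backslash\mathfrak H$ is of log general type \cite{Zuo,Br}, and $\Gamma\backslash\mathfrak H$ contains no entire curve. Under either hypothesis, $\mu$ is therefore constant. The monodromy on $U'$ is then finite, hence trivial. So $\Lambda$ is the constant Hodge structure $H_1(A_0,\mathbf Z)$ of a complex Abelian variety $A_0$.

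By the claim and Hartogs' theorem, $\operatorname{Lie}A_0$ acts on $U'$ by commuting holomorphic vector fields. They are tangent to the fibres of $f$, and complete by (c). After a further generically finite base change, $\cA=A_0\times Z'$, and $q$ lifts to a rational map $q':A_0\times Z'\dashrightarrow U'$ which intertwines these vector fields with translations. Hence the flows define an action of $A_0$ on $U'$, with finite general stabilisers. The action is algebraic, since its graph is the closure of the constructible set of triples $(\alpha,q'(a,z'),q'(a+\alpha,z'))$.

Pull an ample line bundle on $U'$ back by the orbit maps. This gives an equivariant morphism from $U'$ to a component of $\operatorname{Pic}(A_0)$, on which $A_0$ acts through an isogeny. If $V$ is a connected component of a fibre, then $V$ is smooth and $A_0\times V\to U'$ is finite \'etale. So $V$ has logarithmic Kodaira dimension $\dim Z=\dim V$, that is, $V$ is of log general type. Under either hypothesis, it is a point.
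\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A torus bundle over an Abelian variety has logarithmic Kodaira dimension zero, so its \'etale quotients are weakly special \cite{Ca11}. Its universal cover is $\C^n$, which contains dense entire curves. Thus (II) implies (I) and (III).

Conversely, (I) and (III) both pass to finite \'etale covers of $U$, and then to the base $S^\circ$ of the torus bundle of Theorem~\ref{Main}. By parts (2) and (3) of that theorem, the Iitaka fibration is proper on $S^\circ$, and its general fibres are \'etale quotients of Abelian varieties. Its fibres in $S^\circ$ are complete, so they contain no rational curve. Proposition~\ref{ab} shows that $S^\circ$ is an \'etale quotient of an Abelian variety, which gives (II).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (1) we have $\delta\leq2$. In (2), toric pairs clearly have the stated properties. Conversely, the preceding proof shows that $\kappa=0$, so $K_X+D\equiv0$. By the proof of Lemma~\ref{flat}, every stratum of the cover surjects onto $S$. Hence $S$ is a point and the cover is toric. It has degree one, since $\chi(\cO)=1$ for a projective toric manifold.
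\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
As above, \'etale quotients of Abelian varieties are weakly special and contain Zariski dense entire curves.

For the converse, note that $X$ is not uniruled, so $K_X$ is pseudo-effective \cite{BDPP}. Nonvanishing implies the existence of minimal models \cite{Ha}. By \cite{OAI}, a suitable minimal model program therefore leads to a terminal variety $X'$ with $K_{X'}$ semi-ample. Any divisor contracted on the way would be uniruled \cite{Ka}. Hence $X$ and $X'$ are isomorphic in codimension one.

Let $F$ be a very general fibre of the Iitaka fibration of $X'$. It is terminal, of dimension $n-\kappa$, with torsion canonical class. Its rational curves are not Zariski dense, because those of $X$ are not. By $(CY_{n-\kappa})$, there is a finite surjection from an Abelian variety onto $F$. The ramification formula shows that it is \'etale in codimension one, so its Galois closure is again an Abelian variety.

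This gives condition (a) of Proposition~\ref{ab} for $U=X$. Conditions (b) and (c) hold by hypothesis, and the proposition concludes the proof.
\end{proof}

\section{Remarks on the hypotheses}

\begin{remark}
In (II), torus bundles cannot be replaced by semi-Abelian varieties. Let $L$ be a line bundle of nonzero degree on an elliptic curve. The surface $\PP(L\oplus\cO)$, with its two distinguished sections as boundary, is Mori hyperbolic and satisfies (II). Its interior has a fundamental group which is not virtually Abelian, an example which appears in \cite{CDY}.

Nor is it enough, in Theorem~\ref{main}, to exclude affine lines from $U$ alone. The complement of a point in an Abelian surface satisfies (I) and not (II).
\end{remark}

\begin{remark}\label{sharp}
Divisors must be excluded in Theorems~\ref{proj} and~\ref{aff}. The blow-up of a point in an Abelian variety of dimension at least two is weakly special, and its rational curves sweep out exactly one divisor.

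The affine surface $\{xy=1+z,\ z\neq0\}$ has a compactification with $K_X+D\sim0$, and is not a torus. The unit $z$ is constant on any affine line, so all affine lines lie in the two components of $\{xy=0\}$. In particular, the density predicted by $(CY_d)$ fails for affine varieties.
\end{remark}

The dimension estimate in Proposition~\ref{orbit} needs a minimal compactification which is smooth. We were unable to remove this restriction from Theorem~\ref{aff}.

\begin{question}
Let $U$ be an affine manifold which is special in the sense of \cite{Ca11} and contains no affine line. Is $U$ an \'etale quotient of a torus?
\end{question}

\begin{thebibliography}{BDPP}

\bibitem[ATW]{ATW} D. Abramovich, M. Temkin, J. W{\l}odarczyk, \emph{Principalization of ideals on toroidal orbifolds}, J. Eur. Math. Soc. 22 (2020).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

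\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BC]{BC} K. Broder, F. Campana, \emph{Weakly special manifolds with no rational curves}, arXiv:2410.06402.

\bibitem[Br]{Br} Y. Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. 743 (2018).

\bibitem[CDY]{CDY} B. Cadorel, Y. Deng, K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties}, arXiv:2212.12225.

\bibitem[Ca11]{Ca11} F. Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu 10 (2011).

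\bibitem[CP]{CP} F. Campana, M. P\u{a}un, \emph{Orbifold generic semi-positivity: an application to families of canonically polarized manifolds}, Ann. Inst. Fourier 65 (2015).

\bibitem[CGL]{CGL} X. Chen, F. Gounelas, C. Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. 171 (2022).

\bibitem[GHX]{GHX} B. Guo, L. Hou, S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem[Ha]{Ha} K. Hashizume, \emph{On the non-vanishing conjecture and existence of log minimal models}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem[Ho]{Ho} A. H\"oring, \emph{Manifolds with nef cotangent bundle}, Asian J. Math. 17 (2013).

\bibitem[HKP]{HKP} J.-M. Hwang, S. Kebekus, T. Peternell, \emph{Holomorphic maps onto varieties of non-negative Kodaira dimension}, J. Algebraic Geom. 15 (2006).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991).

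\bibitem[KY]{KY} S. Keel, T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).

\bibitem[Ko93]{Ko93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[Ko96]{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LZ]{LZ} S. Lu, D.-Q. Zhang, \emph{Positivity criteria for log canonical divisors and hyperbolicity}, J. Reine Angew. Math. 726 (2017).

\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[OAI]{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[Sv]{Sv} R. Svaldi, \emph{Hyperbolicity for log canonical pairs and the cone theorem}, Selecta Math. 25 (2019).

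\bibitem[Yau]{Yau} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem[Zuo]{Zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
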